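\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,hmargin=28mm,vmargin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathcal Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\ind}{\mathbf 1}

\title{A short proof of gamma-positivity for preorders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhong's formula for the multivariate support enumerator of a preorder
polytope implies the $\gamma$-positivity conjectured by Athanasiadis
and Chapoton. We prove the formula in about a page, without using any
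outside result. Each nonnegative integer vector splits at a unique order
ideal, and the formula follows by induction and a comparison of degrees.
The argument also extends Zhong's refinement by coordinate sum from
arbors to all preorders. Oh's count of the bases of a transversal
matroid, on which the original proof rests, becomes a corollary.
\end{abstract}

\section{Introduction}

Fix a set $E$ with $n$ elements and a preorder $\tau$ on it, that is,
a reflexive and transitive relation $\preceq$. Every subset
$A\subseteq E$ inherits this relation. An \emph{ideal of $A$} is a set
$I\subseteq A$ that contains each $r\in A$ with $r\preceq s$ for some
$s\in I$. Let $\N=\{0,1,2,\ldots\}$. Given a vector $x$ indexed by $A$,
we denote the sum of its entries over $U\subseteq A$ by $x(U)$, the sum
of all its entries by $|x|$, and the set of positions of its nonzero
entries by $\supp(x)$. The polytope of $\tau$ and its support enumerator
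are
\[
 \Q_\tau=\{x\in\mathbb R_{\ge0}^{E}:x(I)\le|I|
            \text{ for all ideals $I$ of $E$}\},
 \qquad
 H_\tau(\bt)=\sum_{x\in\Q_\tau\cap\N^E}\bt^{\supp(x)},
\]
where $\bt^S=\prod_{i\in S}t_i$. Replacing every $t_i$ by $t$ gives
a polynomial $H_\tau(t)$.

This polynomial goes back to Chapoton \cite{Cha} in the case of arbors,
the preorders that come from rooted trees. Its $\gamma$-positivity was
conjectured by Athanasiadis and Chapoton \cite[Conjecture~5.2]{AC}.
After work on several families, listed in \cite[Section~1]{Zhong},
the conjecture was proved by Zhong \cite{Zhong} and by Thawinrak
\cite{Tha}. Zhong's theorem is an identity for the multivariate
enumerator. To state it, let
\[
 \mathcal A_\tau=\{a\in\Q_\tau\cap\{0,1,2\}^E:|a|=n\},
 \qquad
 W_a(\bt)=\prod_{i:a_i=1}(1+t_i)\prod_{i:a_i=2}t_i .
\]

\begin{theorem}[{Zhong \cite[Theorem~1]{Zhong}}]\label{thm:main}
Every finite preorder $\tau$ satisfies
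\begin{equation}\label{eq:multi}
 H_\tau(\bt)=\sum_{a\in\mathcal A_\tau}W_a(\bt).
\end{equation}
Consequently, if $\gamma_{\tau,j}$ is the number of vectors in
$\mathcal A_\tau$ in which the entry $2$ occurs $j$ times, then
\begin{equation}\label{eq:gamma}
 H_\tau(t)=\sum_{j=0}^{\lfloor n/2\rfloor}
            \gamma_{\tau,j}\,t^j(1+t)^{n-2j}.
\end{equation}
\end{theorem}

Zhong counts the lattice points with a given support by matchable pairs
of sets. This step needs Hall's theorem and Oh's bijection
\cite[Section~4]{Oh} between the bases of a transversal matroid and
certain lattice points, which is built from a fine mixed subdivision of
a generalized permutohedron. Thawinrak's paper also works with Oh's
count and with matchable pairs \cite[Theorem~2 and Section~2.2]{Tha}.
As Zhong observes, for \eqref{eq:gamma} one may instead use theorems on
root polytopes and interior polynomials \cite{DHLTW,OT}.

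The proof in Section~\ref{sec:split} needs no matchings, matroids, or
subdivisions. The closest earlier argument is Zhong's second proof
\cite[Section~3]{Zhong}, which applies only to arbors. From it we take
the identity \eqref{eq:one}, the form of the refinement
\eqref{eq:height}, and the idea of separating terms by degree. What we
add is a recursion over all ideals, in place of the recursion at the
root of a tree, and a second family of vectors that is carried through
the induction. Section~\ref{sec:height}, which is not needed for
Theorem~\ref{thm:main}, applies the same proof to arbitrary capacities
and deduces Oh's count.

\section{The splitting proof}\label{sec:split}

Let $A\subseteq E$. Call a vector $x\in\N^A$
\begin{itemize}
\item \emph{light} if $x(J)\le|J|$ for every ideal $J$ of $A$;
\item \emph{heavy} if $x(A\setminus J)>|A\setminus J|$ for every ideal
      $J\ne A$ of $A$.
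\end{itemize}
The light vectors on $E$ are the lattice points of $\Q_\tau$.
The empty vector is both light and heavy. For $A\ne\varnothing$,
a light vector has $|x|\le|A|$ and a heavy vector has $|x|>|A|$.

\begin{proposition}[Splitting]\label{prop:split}
For each $x\in\N^A$ there is exactly one ideal $I$ of $A$ such that
$x|_I$ is heavy and $x|_{A\setminus I}$ is light.
\end{proposition}

\begin{proof}
Put $d(U)=x(U)-|U|$. Among the ideals of $A$ that maximize $d$, let
$I$ be minimal under inclusion. An ideal $J\ne I$ of $I$ is also an
ideal of $A$, so $d(I\setminus J)=d(I)-d(J)>0$. If $J$ is an ideal of
$A\setminus I$, then $I\cup J$ is an ideal of $A$, so
$d(J)=d(I\cup J)-d(I)\le0$. Thus $I$ has both properties.

Suppose that $K$ has them too. Since $I\setminus K$ is an ideal of
$A\setminus K$, we have $d(I\setminus K)\le0$. Since $x|_I$ is heavy,
the ideal $I\cap K$ of $I$ must then be all of $I$. Hence
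$I\subseteq K$, and $K\subseteq I$ by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give each $x\in\N^A$ two weights in the power series ring
$\Z[\bt][[z]]$:
\[
 w(x)=\bt^{\supp(x)}z^{|x|},
 \qquad
 w'(x)=W_x(\bt)\,z^{|x|}(1-z)^{|A|-|x|},
\]
where $W_x=0$ if some entry of $x$ exceeds $2$. Both are divisible by
$z^{|x|}$, so they can be summed over any subset of $\N^A$. Each is a
product with one factor for each coordinate. Summing the factor of
coordinate $i$ over $x_i\in\N$ gives the same result for both weights:
\begin{equation}\label{eq:one}
 1+\frac{t_iz}{1-z}=(1-z)+(1+t_i)z+\frac{t_iz^2}{1-z}.
\end{equation}
Therefore $w$ and $w'$ have the same sum over $\N^A$.

Let $\Phi_A$ and $\Psi_A$ be the sums of $w$ over the light and the
heavy vectors on $A$, respectively. Define $\Phi'_A$ and $\Psi'_A$ in
the same way from $w'$. Sorting $\N^A$ by the ideal in
Proposition~\ref{prop:split}, we obtain
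\begin{equation}\label{eq:conv}
 \sum_{I\text{ ideal of }A}\Psi_I\,\Phi_{A\setminus I}
 =\sum_{I\text{ ideal of }A}\Psi'_I\,\Phi'_{A\setminus I}.
\end{equation}

We show by induction on $|A|$ that $\Phi_A=\Phi'_A$ and
$\Psi_A=\Psi'_A$. All four series equal $1$ for $A=\varnothing$.
For $A\ne\varnothing$, the terms of \eqref{eq:conv} with
$I\ne\varnothing,A$ cancel by induction, leaving
\[
 \Phi_A-\Phi'_A=\Psi'_A-\Psi_A .
\]
Light vectors have $|x|\le|A|$, so the left side is a polynomial in
$z$ of degree at most $|A|$. Heavy vectors have $|x|>|A|$, so the right
side is divisible by $z^{|A|+1}$. Hence both sides are zero, which
completes the induction.

The equality $\Phi_E=\Phi'_E$ is the polynomial identity
\begin{equation}\label{eq:height}
 \sum_{x\in\Q_\tau\cap\N^E}\bt^{\supp(x)}z^{|x|}
 =\sum_{a\in\Q_\tau\cap\{0,1,2\}^E}W_a(\bt)\,z^{|a|}(1-z)^{n-|a|}.
\end{equation}
Putting $z=1$ gives \eqref{eq:multi}. A vector in $\mathcal A_\tau$
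with $j$ twos has $n-2j$ ones, so \eqref{eq:gamma} follows.
\end{proof}

The pattern of this argument is classical. When $\tau$ is a chain,
Proposition~\ref{prop:split} cuts the walk with steps $x_i-1$ at its
first maximum, as in the Wiener--Hopf factorization of a random walk
\cite[Chapters~XII and~XVIII]{Feller}. In general, $I$ is the smallest
solution of a maximal closure problem \cite{Picard}, and summing over
it parallels the Harder--Narasimhan recursion for quiver representations
\cite{Reineke}. The induction is the usual uniqueness argument for a
Birkhoff decomposition in the sense of Connes and Kreimer \cite{CK}.

\begin{example}
For the chain $1\prec2$, the ideals $\varnothing$, $\{1\}$, and
$\{1,2\}$ divide $\N^2$ into the three parts
\[
 \{x_1\le1,\ x_1+x_2\le2\},\qquad
 \{x_1\ge2,\ x_2\le1\},\qquad
 \{x_2\ge2,\ x_1+x_2\ge3\}.
\]
The middle part is a product of two one-coordinate sets, and it is the
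term that cancels in \eqref{eq:conv}. The first part consists of the
light vectors $00$, $10$, $01$, $11$, and $02$. They give
\begin{align*}
 \Phi_E&=1+(t_1+t_2)z+(t_1t_2+t_2)z^2,\\
 \Phi'_E&=(1-z)^2+(2+t_1+t_2)z(1-z)
          +\bigl((1+t_1)(1+t_2)+t_2\bigr)z^2.
\end{align*}
These polynomials agree, and $H_\tau(t)=(1+t)^2+t$.
\end{example}

\section{A height refinement with capacities}\label{sec:height}

Identity \eqref{eq:height} was proved for arbors in
\cite[Theorem~5]{Zhong}, and we have now obtained it for every preorder.
The bounds $|I|$ can also be varied. For $b\in\N^E$, define
\[
 \Q_\tau(b)=\{x\in\mathbb R_{\ge0}^E:x(I)\le b(I)
              \text{ for all ideals $I$ of $E$}\}.
\]
For $A\subseteq E$ and $a\in\N^A$, put
\[
 W^b_a(\bt)=\prod_{i\in A}
   \left(\binom{b_i}{a_i}+t_i\binom{b_i}{a_i-1}\right),
\]
where $\binom mk=0$ unless $0\le k\le m$. When every $b_i$ is $1$,
these are $\Q_\tau$ and $W_a$.

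\begin{theorem}\label{thm:capacity}
For every preorder $\tau$ on $E$ and every $b\in\N^E$,
\begin{equation}\label{eq:capacity}
 \sum_{x\in\Q_\tau(b)\cap\N^E}\bt^{\supp(x)}z^{|x|}
 =\sum_{a\in\Q_\tau(b)\cap\N^E}W^b_a(\bt)\,z^{|a|}(1-z)^{|b|-|a|}.
\end{equation}
\end{theorem}

\begin{proof}
Use $b(U)$ in place of the cardinality $|U|$ in the definitions of
light vectors, heavy vectors, and $d$. The function $d$ is still
additive over disjoint sets, so the proof of
Proposition~\ref{prop:split} is unchanged. Keep $w$, and put
$w'(x)=W^b_x(\bt)z^{|x|}(1-z)^{b(A)-|x|}$ for $x\in\N^A$.
By the binomial theorem,
\[
 \sum_{k\ge0}\left(\binom{b_i}{k}+t_i\binom{b_i}{k-1}\right)
      z^k(1-z)^{b_i-k}=1+\frac{t_iz}{1-z},
\]
so \eqref{eq:conv} holds again. For $A\ne\varnothing$, the difference
$\Phi_A-\Phi'_A$ is a polynomial in $z$ of degree at most $b(A)$, while
$\Psi'_A-\Psi_A$ is divisible by $z^{b(A)+1}$. The same induction on
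$|A|$ gives $\Phi_E=\Phi'_E$, which is \eqref{eq:capacity}.
\end{proof}

Take $z=1$, all $t_i=1$, and all $b_i=m$. Then \eqref{eq:capacity}
expresses the number of lattice points of $m\Q_\tau$ as the sum of
$\prod_i\binom{m+1}{a_i}$ over its lattice points $a$ with $|a|=mn$.
Capacities $0$ and $1$ give the count used in the earlier proofs.

\begin{corollary}[{Oh \cite[Section~4]{Oh}}]\label{cor:oh}
Let $G$ be a finite bipartite graph with sides $R$ and $S$, and let
$N(U)\subseteq R$ be the neighborhood of $U\subseteq S$. The vectors
$y\in\Z_{>0}^S$ with $y(U)\le|N(U)|$ for all $U\subseteq S$ are
equinumerous with the sets $B\subseteq R$ for which the subgraph
induced on $B\cup S$ has a perfect matching.
\end{corollary}

\begin{proof}
Order $E=R\sqcup S$ by putting $r\prec s$ for each edge with $r\in R$
and $s\in S$. The ideals are the sets $U\cup V$ with $U\subseteq S$ and
$N(U)\subseteq V\subseteq R$. Let $b=\ind_R$ be the indicator vector of
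$R$. In \eqref{eq:capacity}, put $z=1$ and take the coefficient of the
monomial $\bt^S$. The left side counts the vectors $y$.

On the right, a contributing vector has $a_s=1$ for $s\in S$ and
$a_r\in\{0,1\}$ for $r\in R$, and it contributes $1$. Write it as
$a=\ind_E-\ind_B$ with $B\subseteq R$. The condition $|a|=|b|$ says
that $|B|=|S|$. The condition $a\in\Q_\tau(b)$ says that
$|U|\le|B\cap N(U)|$ for all $U\subseteq S$. By Hall's theorem, the two
conditions together are equivalent to the existence of a perfect
matching between $B$ and $S$.
\end{proof}

\end{document}
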